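# Short proofs for the picking-versus-guessing games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khouzani, Mardziel, Cid and Srivastava's question is how to pick a secret when secrets have different usability costs and the attacker is strategic. Against a capped number of guesses, the picker should randomize uniformly over the cheapest secrets. Against costly guesses, Nash equilibria can give no protection at all, while the best commitment solves a small linear program. We give short, self-contained proofs of all three results. The main simplification is that the sets of secrets missed by the attacker's best responses are nested. This replaces a double induction by one paragraph. We also correct some boundary cases of the original statements.

## 1. Previous results and what is new

The main result of Khouzani et al. [1] has three parts, and we prove all of them.

| Result in [1] | Proof in [1] | Proof here |
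|---|---|---|
| Capped guesses (Proposition 1, Lemma 1, Corollaries 1–6) | Verification of explicit formulas, then separate arguments for the consequences | One threshold equation (Theorem 1) |
| Failure of Nash equilibria (Propositions 3, 4) | Induction on cost classes, a second induction on support size, a three-part exchange lemma, and extremality of the uniform distribution | Take the smallest nonempty missed set (Theorem 3) |
| Optimal commitment (Proposition 5) | Analysis of probability levels, then a three-case smoothing argument | Convexity, symmetry and one inequality (Theorem 4) |

The capped game is a security game with the roles reversed, as [1] notes. The guesser's strategy is the water-filling allocation computed by the ORIGAMI algorithm of Kiekintveld et al. [2]. Korzhyk et al. [3] prove interchangeability and Nash–Stackelberg comparisons for security games. The reduction to a zero-sum game is an instance of the strategic equivalence of Moulin and Vial [4]. For this game, our contribution is a compact complete proof with a corrected case division. The method is known.

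For costly guesses, I know of no proof of the equilibrium results other than that in [1]. It is known that an optimal attacker guesses in decreasing order of probability and does not split a group of equally likely secrets ([1, Lemma 5]; Bai and Blocki [5]). Conditioning on a failed search is also used in [1]. We reprove what we need of these facts in a few lines. The new ingredients are:

- the nested-set argument, which proves Propositions 3 and 4 of [1] together and without induction;
- the derivation of the linear program from the convexity and symmetry of the set of deterring distributions;
- a construction showing that our condition for the failure of Nash equilibria is necessary as well as sufficient.

No result of [1] is used in any proof below.

## 2. The model

A set $P$ of $n$ secrets is partitioned into nonempty classes $E_1,\dots,E_N$, with $n_i=|E_i|$. A secret $p\in E_i$ has usability cost $c_p=C_i$, where $C_1<\dots<C_N$. If the secret is found, the picker loses $\lambda>0$ and the guesser gains $\gamma>0$.

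The picker uses a distribution $x$ on $P$, and we write $x(S)=\sum_{p\in S}x_p$. A mixed strategy of the guesser has *marginals* $\rho$, where $\rho_p$ is the probability that his set or list of guesses contains $p$. The picker minimizes her *loss*

$$\ell(x,\rho)=\sum_p x_p(c_p+\lambda\rho_p).$$

Put
$$w=C_1+\lambda .$$
Picking from $E_1$ always gives loss at most $w$.

A *maximin* strategy of the picker minimizes her worst-case loss. A *strong Stackelberg* strategy minimizes her loss when the guesser observes $x$ and best-responds, breaking ties in her favour. We write $z_+=\max(z,0)$.

## 3. Capped guesses

The guesser chooses a $K$-element subset of $P$, where $1\le K<n$. His expected payoff is $\gamma\sum_p x_p\rho_p$.

His possible marginals are exactly the vectors $\rho\in[0,1]^P$ with sum $K$. To realize such a vector, lay half-open intervals of lengths $\rho_p$ end to end in $[0,K)$. Select those containing one of $u,u+1,\dots,u+K-1$, where $u$ is uniform in $[0,1)$. This is Madow's systematic sampling [6]. We identify the guesser's strategies with their marginals.

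Let $t$ be the solution of
$$\sum_p (t-c_p)_+=\lambda K. \tag{1}$$
It exists and is unique, because the left side is continuous, is zero up to $C_1$, and then increases strictly to infinity. Set
$$T=\{p:c_p\le t\},\qquad v=\min(t,w),\qquad r_p=(v-c_p)_+/\lambda .$$

**Theorem 1.**

(a) If $t\le w$, then $(\operatorname{unif}(T),r)$ is a Nash equilibrium.

(b) If $t\ge w$, the guesser has strategies $\rho\ge r$. Each of them forms a Nash equilibrium with every $x$ supported on $E_1$, and the secret is then found with certainty.

(c) The picker's Nash, maximin and strong Stackelberg strategies coincide, and her loss is $v$ under each concept. Nash equilibria are interchangeable.

(d) If $t<w$ and $t\notin\{C_1,\dots,C_N\}$, the equilibrium in (a) is unique. If $t>w$, then (b) lists all equilibria.

*Proof.* We have $r\in[0,1]^P$ and $\sum_p r_p\le K$, with equality exactly when $t\le w$. Also,
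$$c_p+\lambda r_p=\max(c_p,v). \tag{2}$$

(a) By (2), every secret in $T$ is a best response to $r$, with loss $v$. Against $\operatorname{unif}(T)$, the strategy $r$ is a best response because it spends all $K$ guesses in $T$.

(b) For a suitable $\theta\in[0,1)$, the vector $\rho'=r+\theta(\mathbf 1-r)$ has sum $K$, so it is a strategy. Any strategy $\rho\ge r$ equals $1$ on $E_1$, so it finds the secret with certainty. Against it, secrets in $E_1$ give loss $w=v$, and by (2) no secret gives less.

(c) The guesser's payoff is $(\gamma/\lambda)(\ell(x,\rho)-c\cdot x)$, so his best responses are the maximizers of $\ell(x,\cdot)$. Hence the Stackelberg and maximin problems are identical, and Nash equilibria are the saddle points of $\ell$. The saddle point from (a) or (b) gives, for all $x$ and $\rho$,
$$\min_y\ell(y,\rho)\le v\le\max_\tau\ell(x,\tau).$$
The pair $(x,\rho)$ is a saddle point exactly when the outer terms are equal, that is, when each equals $v$. These are separate conditions on $\rho$ and on $x$, and the condition on $x$ says that it is maximin.

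(d) In equilibrium no secret gives loss below $v$, so $\rho\ge r$.

In the first case this forces $\rho=r$, and $x$ is supported on $T$ by (2). Since $0<r_p<1$ on $T$, the distribution $x$ is constant on $T$. Otherwise the guesser would gain by shifting some weight to a likelier secret.

In the second case $\theta>0$, so every secret outside $E_1$ gives loss above $w$ against $\rho'$. By interchangeability $x$ is a best response to $\rho'$. Thus $x(E_1)=1$. ∎

Section 7 translates this into the notation of [1].

## 4. Costly guesses: one lemma

The guesser now chooses a list $A=(a_1,\dots,a_k)$ of distinct secrets, possibly empty. He tries them in order, pays $\sigma>0$ per try, and stops upon success. His expected payoff is linear in the distribution $x$ and equals
$$U(x,A)=\sum_{j=1}^k\Big[\gamma x_{a_j}-\sigma\big(1-x_{a_1}-\dots-x_{a_{j-1}}\big)\Big]. \tag{3}$$

Say that $x$ *deters* if $U(x,A)\le0$ for every list $A$. Call a nonempty set $R$ *large* if $\sigma(|R|+1)/2\ge\gamma$.

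**Lemma 2.** Let the list $A$ be a best response to $x$, and let $R=\operatorname{supp}(x)\setminus A$ be its *missed set*.

(i) If $p\in A$, $x_p>0$ and $q\notin A$, then $x_p>x_q$.

(ii) If $R\ne\emptyset$, then the conditional distribution $x(\cdot\mid R)$ deters, and $R$ is large.

*Proof.* (i) Let $s$ be the probability that the search reaches $p$, and let $m$ be the number of entries after $p$. By (3), deleting $p$ lowers the payoff by $(\gamma+\sigma m)x_p-\sigma s$. Inserting $q$ immediately after $p$ raises it by $(\gamma+\sigma m)x_q-\sigma(s-x_p)$. Neither change is an improvement, so
$$(\gamma+\sigma m)x_q\le\sigma(s-x_p)<\sigma s\le(\gamma+\sigma m)x_p .$$

(ii) Put $y=x(\cdot\mid R)$. Appending a list $B$ disjoint from $A$ gives
$$U(x,AB)=U(x,A)+x(R)\,U(y,B). \tag{4}$$
Hence $U(y,B)\le0$. Against $y$, guesses from $A$ only add cost, so $y$ deters. Searching all of $R$ in uniformly random order earns $\gamma-\sigma(|R|+1)/2$ against $y$. This is at most $0$, so $R$ is large. ∎

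## 5. The failure of Nash equilibria

Let $C^*$ be the least cost of a large class, with $C^*=\infty$ if no class is large.

**Theorem 3.** In every Nash equilibrium, the picker's loss $V$ satisfies
$$\min(C^*,w)\le V\le w .$$
If $C^*>w$, then in every Nash equilibrium she picks only from $E_1$ and the secret is found with certainty.

*Proof.* We have $V\le w$, since she could pick from $E_1$. Consider the missed sets of the lists that the guesser plays with positive probability. They are nested. Indeed, if $p$ were missed only by the first of two such lists and $q$ only by the second, Lemma 2(i) would give $x_p>x_q>x_p$.

If all these sets are empty, the secret is found with certainty. Then $V=c\cdot x+\lambda\le w$ forces $x(E_1)=1$ and $V=w$.

Otherwise let $R$ be the smallest nonempty one. Each list played misses all of $R$ or none of it, so $\rho$ is constant on $R$. Every $p\in R$ is a best response of the picker, so $c_p+\lambda\rho_p=V$ on $R$. Thus $c$ is constant on $R$, and $R$ lies in a single class $E_i$ with $C_i\le V$. By Lemma 2(ii) this class is large. Hence $C^*\le V\le w$. In particular, this case cannot occur when $C^*>w$. ∎

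## 6. The optimal commitment

For a probability vector $\nu=(\nu_1,\dots,\nu_N)$, let $x^\nu$ give probability $\nu_i/n_i$ to each secret of $E_i$. Define
$$G_k(\nu)=\gamma\sum_{i\le k}\nu_i-\sigma\sum_{i\le k}\Big[n_i\Big(1-\sum_{j<i}\nu_j\Big)-\frac{n_i-1}{2}\,\nu_i\Big].$$
The linear program of [1], over probability vectors $\nu$, is
$$D=\min\Big\{\sum_iC_i\nu_i\ :\ \frac{\nu_1}{n_1}\ge\dots\ge\frac{\nu_N}{n_N},\quad G_k(\nu)\le0\ \ (1\le k\le N)\Big\}.$$
Put $D=\infty$ if it is infeasible.

**Theorem 4.** The program is feasible if and only if $P$ is large. The picker's strong Stackelberg loss is $\min(D,w)$.

- If $D\le w$, then for every optimal $\nu$, the distribution $x^\nu$ deters and is a strong Stackelberg strategy.
- If $D>w$, her strong Stackelberg strategies are exactly the distributions on $E_1$, and the secret is found with certainty.

*Proof.* **Step 1: if $\nu_i/n_i$ is nonincreasing, then $x^\nu$ deters exactly when all $G_k(\nu)\le0$.**

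Fix an order within each class, and let $A_k$ list $E_1,\dots,E_k$ in turn. Its $m$-th guess in $E_i$ is reached with probability $1-\sum_{j<i}\nu_j-(m-1)\nu_i/n_i$. Summing in (3) gives $U(x^\nu,A_k)=G_k(\nu)$.

For lists of a given length, (3) is increasing in the partial sums $x_{a_1}+\dots+x_{a_j}$. So some prefix of $A_N$ is a best response. Take the shortest such prefix. If it is nonempty, its last entry has positive probability, so by Lemma 2(i) it cannot stop inside a class. It is therefore empty or one of the $A_k$.

**Step 2: $D$ is the least value of $c\cdot x$ over all deterring $x$.**

The deterring distributions form a convex set that is invariant under all permutations of $P$. Given a deterring $x$, permute its entries so that they are nonincreasing along $A_N$. This does not increase $c\cdot x$. Then average over the permutations that preserve each class, which leaves the cost unchanged. The result is a deterring $x^\nu$ with $\nu_i/n_i$ nonincreasing. Now apply Step 1.

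**Step 3: feasibility.**

If some $x$ deters, Lemma 2(ii) applied to the empty list shows that $\operatorname{supp}(x)$ is large, and hence so is $P$. Conversely, the uniform distribution on any large set $R$ deters. By Lemma 2(i), a best response contains either none of $R$ or all of it. It earns at most $0$ in the first case, and at most $\gamma-\sigma(|R|+1)/2\le0$ in the second.

**Step 4: optimality.**

Let $A$ be a best response to any $x$, with missed set $R$. By Lemma 2(ii) and Step 2, the picker's loss is
$$\sum_{p\in A}x_p(c_p+\lambda)+\sum_{p\in R}x_pc_p\ \ge\ x(A)\,w+x(R)\,D\ \ge\ \min(D,w), \tag{5}$$
where $x(R)D$ is read as $0$ when $R$ is empty.

If $D\le w$, an optimal $x^\nu$ attains this bound, because the empty list is a best response to it. If $D>w$, every distribution on $E_1$ attains it. In that case equality in (5) forces $R=\emptyset$ and $x(E_1)=1$. ∎

This completes the proofs of the three main results.

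## 7. Sharpness and comparison with the original statements

Tightness of the Nash bound is asserted in [1]. The next proposition proves it. It also shows that the condition $C^*>w$ in Theorem 3 is necessary.

**Proposition 5.** If $C^*=C_M\le w$, there is a Nash equilibrium with loss $C_M$ in which $x(E_M)>0$ and $E_M$ is never searched.

*Proof.* Let $y_M=\operatorname{unif}(E_M)$, which deters by Step 3. For $i=M-1,\dots,1$, set
$$y_i=\theta_i\operatorname{unif}(E_i)+(1-\theta_i)y_{i+1},\qquad\text{where}\quad \theta_i\Big(\gamma-\frac{\sigma(n_i+1)}2\Big)=(1-\theta_i)\sigma n_i .$$
Since $E_i$ is not large, $\theta_i\in(0,1)$. The equation says that searching all of $E_i$ earns $0$ against $y_i$.

Suppose that $y_{i+1}$ deters. Considering single guesses gives $y_{i+1}(q)\le\sigma/\gamma$ for all $q$. So for $q\notin E_i$,
$$y_i(q)\le(1-\theta_i)\sigma/\gamma<\theta_i/n_i .$$
Thus the secrets of $E_i$ are the likeliest. As in Step 1, some best response to $y_i$ is empty or begins with all of $E_i$. By identity (4), which does not require $A$ to be optimal, it earns at most $0$. So $y_i$ deters.

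Hence $x=y_1$ deters. By (4), the lists $A_1,\dots,A_{M-1}$ all earn $0$ against $x$, so they are best responses, as is the empty list. Let the guesser play $A_k$ with probability $(C_{k+1}-C_k)/\lambda$ for $1\le k<M$, and the empty list otherwise. This is possible because $C_M\le w$. Each secret $p$ then gives loss $\max(c_p,C_M)$, so $x$ is a best response too. ∎

Theorems 1, 3 and 4 contain the corresponding statements of [1], except in cases where those statements are false.

**Capped guesses.** In [1], $L$ is the least index with $n_1+\dots+n_L>K$, and
$$\mathcal J=\Big\{j>L:\ \lambda K+\sum_{i<j}C_in_i\ge C_j\sum_{i<j}n_i\Big\}.$$
By (1), this inequality says $C_j\le t$. So if $\mathcal J\ne\emptyset$ and $J=\max\mathcal J$, then
$$T=E_1\cup\dots\cup E_J,\qquad t=\frac{\lambda K+\sum_{i\le J}C_in_i}{|T|}.$$

The "ordinary" case of [1] is $\mathcal J\neq\emptyset$ and $t<w$. There $(t-C_i)/\lambda$ is exactly the marginal written $K/|T|+B_i$ in [1]. The "total defeat" case corresponds to Theorem 1(b). When $\mathcal J\ne\emptyset$ we have $|T|>K$, so $\rho\ge r$ can be chosen to vanish outside $T$, as in [1]. Three corrections are needed.

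- In [1], $\mathcal J=\emptyset$ always counts as total defeat. But two secrets of equal cost with $K=1$ have $\mathcal J=\emptyset$ and equilibrium loss $C_1+\lambda/2$.
- The printed condition $\rho_p>1-(C_i-C_1)/\lambda$ is impossible on $E_1$. The inequality must be weak there.
- The necessity claim in Corollary 6 of [1] must exclude $t=w$, where both (a) and (b) apply. For $t>w$, the strategy $\rho'$ shows that $\rho$ need not vanish outside $T$.

**Costly guesses, Nash equilibria.** The hypothesis of Proposition 3 of [1] is $C^*\ge w$. Theorem 3 gives its conclusion $V=w$ under that hypothesis, and its remaining conclusions when $C^*>w$. When $C^*=w$, those remaining conclusions are false, by our Proposition 5.

For example, take $\sigma=1$, $\gamma=2$, $n_1=1$, $n_2=3$ and $C_2=C_1+\lambda$. The distribution $(\tfrac12,\tfrac16,\tfrac16,\tfrac16)$ forms an equilibrium with the list containing only the first secret.

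Proposition 4 of [1] claims $V\ge C_M$, where $M$ is the first index with $\sigma(n_M+1)/2>\gamma$ and $C_M\le w$. This follows from Theorem 3 unless a cheaper class has $\sigma(n_i+1)/2=\gamma$. In that case it is false, again by our Proposition 5.

**Costly guesses, commitment.** Theorem 4 contains Proposition 5 of [1], with $u_D^*=-D$. It also covers the equality cases $D=w$ and $\sigma(n+1)/2=\gamma$, which are omitted there.
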